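\documentclass[aps,prd,12pt,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable Classical Cosmology of Multigravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Multigravity on a graph has been proposed as a source of repeated cosmic acceleration and deceleration. In its ghost-free form, however, even two metrics usually develop a gradient instability when the Hubble rate exceeds the graviton mass. We derive the conditions for the absence of ghosts and gradient instabilities on an arbitrary tree graph. With a free massless scalar on each hidden vertex, they can be met at all times, from the big bang to the final de Sitter phase. Every tree has such solutions arbitrarily close to $\Lambda$CDM. For star graphs, including Hassan--Rosen bigravity, the graviton masses can approach any values above the Higuchi bound. On the star graph with $n$ edges we also obtain such solutions with at least $n+1$ separate epochs of acceleration.
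\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe has prompted the study of gravitational theories with massive spin-two fields. A graph organizes these theories: its vertices carry metrics and its edges carry mass terms. Hanada, Kobayashi, Shinoda and Shiraishi~\cite{HKSS} constructed a nonlinear model on tree graphs, with one massless scalar. For the four-site star and path they found numerically that the scale factors repeat acceleration and deceleration. Their ansatz gives all vertices the same lapse, so the individual lapse equations are not imposed, and they did not study inhomogeneous perturbations.

Interactions free of the Boulware--Deser ghost have since been found for two metrics~\cite{dRGT,HR} and for trees~\cite{trees}. Their cosmology has another difficulty. In bigravity the helicity-zero mode has a gradient instability at early times~\cite{CCP1}, and the alternative branches with one matter sector are also pathological~\cite{Konnig}. Comelli, Crisostomi and Pilo~\cite{CCP2} added matter on the second metric and concluded that the instability is unavoidable. Their argument covers hidden equations of state $P/\rho<1$. At $P=\rho$ the leading gradient term vanishes, as is also seen in Ref.~\cite{AMN}. This borderline case is our starting point.

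Known remedies move the instability to earlier times by making the graviton heavy~\cite{DGMTT,Akrami}, appeal to nonlinear effects~\cite{AMN}, or modify the gravitational theory~\cite{modified}. For three metrics, L\"uben \textit{et al.}~\cite{Luben} studied the backgrounds and left their stability open. The recent work of Flinckman~\cite{Flinckman} on the determinant interaction~\cite{HSM} treats the tensor modes and leaves the scalar and vector dynamics open.

In this paper we keep the ghost-free action unchanged. One vertex, the root, carries radiation and dust, and the other vertices are called hidden. We call a solution \emph{stable} if its linear perturbations have no ghost and no gradient instability. Our results are the following. (i) On any tree, the stability conditions have a closed form in terms of the incidence matrix. (ii) With a minimally coupled free massless scalar on each hidden vertex, every tree has solutions that are stable at all times and uniformly close to $\Lambda$CDM. On a star graph, the only restriction on the graviton masses is the Higuchi bound. To our knowledge this is new even for two metrics. (iii) With the same matter, the star graph $K_{1,n}$ has solutions that are stable at all times and accelerate in at least $n+1$ separate epochs. (iv) Without hidden matter, no tree has a solution that is stable back to the big bang.

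The model is introduced in Sec.~\ref{sec2}, and its perturbations are derived in Sec.~\ref{sec3}. We prove (ii) and (iv) in Sec.~\ref{sec4} and (iii) in Sec.~\ref{sec5}. Section~\ref{sec6} contains a summary and the remaining questions.

\section{Multigraviton theory on a tree graph}
\label{sec2}

\subsection{The action}

Consider a tree with $n$ edges. Its incidence matrix $E$ acts by $(E^Tx)_e=x_v-x_u$ on an edge $e=(u,v)$. Since there is no cycle, $Ef=0$ implies $f=0$. The action is
\begin{equation}
\sum_v\int d^4x\sqrt{-g_v}\Big(\frac{M_v^2}{2}R[g_v]+\mathcal L_v\Big)
-\sum_{e=(u,v)}\int d^4x\sqrt{-g_u}\sum_{i=0}^4\beta^e_i\,e_i\big(\sqrt{g_u^{-1}g_v}\big),
\end{equation}
where the $e_i$ are the elementary symmetric polynomials. Each $\mathcal L_v$ describes a barotropic fluid coupled only to $g_v$, with density $\rho_v$, pressure $P_v$ and sound speed $c_s$. A free massless scalar with timelike gradient is equivalent to an irrotational fluid with $P=\rho$.

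It is useful to collect the couplings in the quartic polynomial
\begin{equation}
W(a)=\frac14\sum_{e=(u,v)}\sum_{i=0}^4\binom4i\beta_i^e\,a_u^{4-i}a_v^i ,\qquad
W_v=\frac{\partial W}{\partial a_v},\qquad
w_{uv}=\frac13\frac{\partial^2W}{\partial a_u\partial a_v}.
\end{equation}
Then $\sum_uw_{uv}a_u=W_v$, and on an edge $w_e\equiv w_{uv}=\beta_1a_u^2+2\beta_2a_ua_v+\beta_3a_v^2$.

\subsection{Homogeneous solutions}

Take $ds_v^2=-N_v^2dt^2+a_v^2d\mathbf x^2$, with independent lapses. The Lagrangian is
$-\sum_v[3M_v^2a_v\dot a_v^2/N_v+N_v(W_v+a_v^3\rho_v)]$.
Given the lapse equations and $\dot a_v\ne0$, the equation for $a_v$ is equivalent to $\sum_uw_{uv}(N_v\dot a_u-N_u\dot a_v)=0$. On a tree with $w_e\neq0$, this says that $\dot a_v/N_v$ is independent of $v$. The full field equations are therefore
\begin{equation}
\dot a_v=hN_v,\qquad 3M_v^2h^2a_v=W_v+a_v^3\rho_v ,
\label{bg}
\end{equation}
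with one function $h(t)$, which we take positive. The Hubble rates are $H_v=h/a_v$. All scale factors accelerate, each in its own proper time, exactly when $\dot h>0$.

We define
\begin{equation}
c_v=\frac{N_v}{a_v},\quad D_v=\frac1{2M_v^2a_v^2},\quad \nu_v=a_v^4(\rho_v+P_v),\quad
\ell_e=w_ea_ua_v,\quad \tau_e=\frac{\dot w_e}{2hw_e},
\end{equation}
and $c^+_e=c_u+c_v$, $c^\times_e=c_uc_v$. When these symbols multiply a vector, they are diagonal matrices. Note that $\dot D=-2hcD$ and $\dot\ell=h(c^++2\tau)\ell$. Three weighted Laplacians will appear:
\begin{equation}
\Delta=E\ell E^T,\qquad \Delta_+=E\ell c^+E^T,\qquad \Delta_\times=E\ell c^\times E^T .
\end{equation}
Differentiating (\ref{bg}) gives the two equivalent identities
\begin{align}
h^2c_v-\dot h&=D_v\big[(\Delta c)_v+\nu_vc_v\big],\label{id1}\\
2h^2c_v+\dot h&=D_v\big[2c_va_vW_v-(\Delta c)_v+c_va_v^4(\rho_v-P_v)\big].\label{id2}
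\end{align}

\section{Linear perturbations of the multigraviton theory}
\label{sec3}

We take the wave vector, of length $k$, along $x$, and a prime denotes $\partial_x$ in this section. Total derivatives are dropped.

\subsection{Tensor and vector modes}

For a tensor mode, replace $dy$ by $dy+b_vdz$ in $ds_v^2$. For a vector mode, replace it by $dy+b_vdx+S_vdt$. The square root then involves only $2\times2$ blocks at quadratic order, and one finds
\begin{align}
\mathcal L_T&=\sum_v\frac{\dot b_v^2-c_v^2b_v'^2}{8D_vc_v}-\frac14\sum_e\ell_e\tau_e(E^Tb)_e^2,\label{tensor}\\
\mathcal L_V&=\sum_v\frac{(\dot b_v-S_v')^2}{8D_vc_v}
+\sum_e\ell_e\Big[\frac{(E^TS)_e^2}{2c_e^+}-\frac{\tau_e}4(E^Tb)_e^2\Big].
\end{align}
The transverse momentum of a fluid is conserved and does not propagate. At large $k$ the shift equation gives $S'=\dot b$. Each edge then carries a vector mode with kinetic coefficient proportional to $\ell_e/c_e^+$ and squared speed $c^+_e\tau_e/2$. Thus both sectors are stable if $c_v$, $\ell_e$ and $\tau_e$ are positive.

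\subsection{Scalar modes}

A scalar perturbation is plane symmetric. Since $\dot a_v\ne0$, we can write
\begin{equation}
ds_v^2=-(e_v^0)^2+(e_v^1)^2+R_v^2(dy^2+dz^2),\qquad e^0_v=dR_v/U_v,\qquad e^1_v=R_v\vartheta_v ,
\end{equation}
with functions $R_v,U_v$ and a one-form $\vartheta_v$ on the $(t,x)$ plane. The Lagrangian two-form is
\begin{align}
&-\sum_v\big[3M^2RU\,dR\wedge\vartheta+2M^2R^2U\,d\vartheta+R^2\rho\,e^0\wedge e^1\big]_v\nonumber\\
&-\sum_{u,v}w_{uv}(R)\Big[\cosh\theta_{uv}\,e_u^0\wedge e_v^1
+\frac12\sinh\theta_{uv}\,(e_u^1\wedge e_v^1-e_u^0\wedge e_v^0)\Big],
\end{align}
where $\theta_{uv}=\theta_u-\theta_v$. The Einstein--Hilbert part follows from the ADM Lagrangian on slices of constant $R_v$. The $\theta_v$ are the auxiliary boosts of the vierbein formulation~\cite{trees}, and eliminating them restores the square root on each edge.

We parametrize the perturbations by
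\begin{equation}
R=a+hNT,\qquad U=h+\upsilon,\quad \upsilon=\dot hT-h\phi,\qquad
\vartheta=dx+\eta,\quad \eta=d\xi+S\,dt ,
\end{equation}
and put $Y=\Delta_\times T$. Let $x+\xi+\zeta$ be the comoving coordinate of the fluid. Its number density is proportional to $R^{-3}[1+\delta-(\dot\zeta-S)^2/2c^2]$, where $\delta\,dR\wedge\vartheta=dR\wedge(d\zeta-S\,dt)$. To first order $\delta=\zeta'$. We also put $\widehat W=W+\sum_v\int a_v^3\rho_v\,da_v$. The quadratic terms fall into three groups.

First, the terms without $\eta$, $\theta$ and $\zeta$ are $-\sum_v\dot R_v(3M_v^2R_vU_v+\widehat W_v/U_v)$. With $\Phi=\frac32h^2\sum_vM_v^2R_v^2-\widehat W(R)$, they become
\[
\frac{\dot h}{h^2}\Phi-\sum_v\dot R_v\Big(\frac{\upsilon_v\Phi_v}{h^2}+\frac{\upsilon_v^2\widehat W_v}{h^3}\Big).
\]
The gradient $\Phi_v$ vanishes on the background and equals $3h(Y/N-2M^2a\dot hT)_v$ at first order. Hence
\begin{equation}
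\mathcal L_1=-\tfrac32\dot h\,T\cdot Y+3h\,\phi\cdot Y-\tfrac32h^2\phi\cdot cD^{-1}\phi .
\end{equation}

Second, the terms linear in $\eta$ are $\sum_v\Omega_v\wedge\eta_v$, where
\[
\Omega_v=\frac{R_v}{U_v}\Big[d\mathcal M_v-\sum_uw_{uv}\Big(\frac{U_v}{U_u}-1\Big)dR_u\Big],\qquad
\mathcal M_v=M_v^2R_vU_v^2-\tfrac13\widehat W_v .
\]
To first order $a\mathcal M/h=Y/c-h\phi/D$, and the sum over $u$ is $(\dot hY-h\Delta_\times\phi)_v\,dt/N_v$. We add the fluid term $-R^3(\rho+P)U^{-1}dR\wedge d(\xi+\zeta)$, whose quadratic part is $-\nu c\phi(\xi'+\delta)$. Integrating by parts, and using (\ref{id1}) and $(\Delta c)_v\phi_v+(\Delta_\times\phi)_v/c_v=(\Delta(c\phi))_v$, we get
\begin{equation}
\mathcal L_2=\xi'\cdot[\Delta(c\phi)-hY]-S\cdot(Y/c-h\phi/D)'-\phi\cdot\nu c\,\delta .
\end{equation}

Third, the boosts and the remaining fluid terms give
\begin{equation}
\mathcal L_3=-\theta\cdot\big[\tfrac12\Delta_+\theta+Y'+\Delta(\dot\xi+S)\big]
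+\sum_v\frac{\nu_v}{2c_v}\big[(\dot\zeta-S)^2-c^2c_s^2\delta^2\big]_v .
\end{equation}

Now put $\theta=\Theta'$ and replace $\nu(\dot\zeta-S)^2/2c$ by its first-order form $J'(\dot\zeta-S)-cJ'^2/2\nu$. Then $S$ is a multiplier, which imposes $h\phi=D(Y/c+I)$ with $I=J+\Delta\Theta$. In the edge variables $f=\ell E^T\xi'$ and $y=\ell c^\times E^TT$, the Lagrangian for any $k\neq0$ is
\begin{align}
\mathcal L_S={}&E^T\Theta\cdot\big[\dot f-h(c^++2\tau)f\big]-J\cdot\dot\delta+\tfrac12y\cdot Ky-y\cdot\chi
-\frac{k^2}2\Big(\Theta\cdot\Delta_+\Theta+J\cdot\frac c\nu J\Big)\nonumber\\
&-\tfrac12\delta\cdot\nu cc_s^2\delta+h^{-1}I\cdot cD(Ef-\nu\delta)-\tfrac32I\cdot cDI .
\label{LS}
\end{align}
Here $\chi=k^2E^T\Theta-Xf+E^TD\nu\delta/h$ with $X=E^TDE/h-h/\ell$, and
\begin{equation}
\boxed{K=3E^T\frac Dc\,E-\frac{3\dot h}{\ell c^\times}}\,.
\label{K}
\end{equation}
On an empty vertex the fluid terms are absent. For several fluids on one vertex they are summed, and only the total $\nu$ enters below.

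\subsection{The short-wavelength limit}

Use $\chi$ as a variable in place of $E^T\Theta$. Put $\psi=DEf$ and $J=\tilde J+\nu\psi/(hk^2)$. At large $k$ the consistent scaling is
\[
f=O(1),\qquad \partial_t=O(k),\qquad \chi,y,\delta=O(k^{-1}),\qquad \Theta,J=O(k^{-2}).
\]
The two terms that mix $\delta$ and $f$ combine into a total derivative at leading order. Up to $O(k^{-3})$,
\[
\mathcal L_S=\frac{\chi\cdot\dot f}{k^2}+\tfrac12y\cdot Ky-y\cdot\chi-\frac{f\cdot Gf}{2k^2}
-\tilde J\cdot\dot\delta-\frac{k^2}2\tilde J\cdot\frac c\nu\tilde J-\tfrac12\delta\cdot\nu cc_s^2\delta ,
\]
where
\[
f\cdot Gf=f\cdot\dot Xf+2hXf\cdot(c^++2\tau)f+Xf\cdot\ell c^+Xf-\frac2h(E\ell Xf)\cdot c\psi-\frac{\psi\cdot\nu c\psi}{h^2}.
\]
To simplify this, insert $Xf=E^T\psi/h-hf/\ell$ and use $\psi\cdot\Delta_+\psi-2c\psi\cdot\Delta\psi=-\sum_v(\Delta c)_v\psi_v^2$. By (\ref{id1}), the terms quadratic in $\psi$ add up to $-\psi\cdot cD^{-1}\psi$. The other terms containing $c^+$ cancel, and we obtain
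\begin{equation}
\boxed{f\cdot Gf=(Ef)\cdot D\,(4E\tau f-cEf)-f\cdot\frac{2h^2\tau+\dot h}{\ell}f}\,.
\label{G}
\end{equation}
Eliminating $\chi$, $y$ and $\tilde J$ leaves
\begin{equation}
\mathcal L_S=\frac{\dot f\cdot K\dot f-k^2f\cdot Gf}{2k^4}
+\sum_v\frac{\nu_v}{2c_vk^2}\big(\dot\delta^2-k^2c^2c_s^2\delta^2\big)_v .
\end{equation}
This describes $n$ helicity-zero modes and the sound waves, and so accounts for all canonical pairs in (\ref{LS}). The matter used below has $\nu>0$ and $c_s^2\ge0$. The stability conditions are therefore
\begin{equation}
c_v>0,\qquad \ell_e>0,\qquad\tau_e>0,\qquad K>0,\qquad G>0 ,
\label{stable}
\end{equation}
the last two as quadratic forms. This is result (i).

Several known formulas serve as checks. In de Sitter space, $c=\tau=1$ and $\dot h=h^2$, so $K=G=3(E^TDE-h^2/\ell)$. By (\ref{tensor}), the squared masses measured at a vertex with scale factor $a$ are the eigenvalues of $2D\Delta/a^2$. Thus $K>0$ is the Higuchi bound $m^2>2H^2$~\cite{Higuchi}. For two metrics with a negligible potential, $G>0$ becomes $2h^2\tau+\dot h<0$, which is the condition in Eq.~(4.14) of Ref.~\cite{CCP2}. If the metrics are also proportional, $G/K=(P-\rho)/(\rho+3P)$, as in Ref.~\cite{AMN}.

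\section{Classical cosmology on a general tree graph}
\label{sec4}

\subsection{The model}

Choose any vertex $0$ as the root. Write $a=a_0$ and $H=H_0$, and use the time in which $c_0=1$, so that $c_v=d\ln a_v/d\ln a$. A hidden vertex $v$ has a parent $u$ and possibly children $j$. We label the edge $(u,v)$ by $v$ and put $r_v=a_u/a_v$. The matter is
\begin{equation}
\rho_0=\rho_ra^{-4}+\rho_ma^{-3},\qquad \rho_v=P_v=\sigma_va_v^{-6}\quad(v\ne0),
\end{equation}
with $\rho_r,\rho_m,\sigma_v>0$. The $\sigma_v$ are integration constants of the scalar fields.

We choose $w_v=B_va_v^2\,p(r_v)$, where $B_v>0$ and $p$ is a positive polynomial of degree at most two. Thus $\ell_v>0$. Define
\[
F(r)=3\int_r^1p(s)\,ds,\qquad \tilde F(r)=3\int_r^1p(s)\,s^{-4}ds .
\]
With a suitable choice of $\beta_0^e$ and $\beta_4^e$, Eq.~(\ref{bg}) reads
\begin{align}
3M_0^2H^2&=\rho_0+\Lambda+\sum_jB_j\tilde F(r_j),\label{root}\\
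3M_v^2H_v^2&=\sigma_va_v^{-6}-B_vF(r_v)+\sum_jB_j\tilde F(r_j),\label{hid}
\end{align}
where $\Lambda>0$ and each sum runs over the children of the vertex.

For one edge we use
\begin{equation}
\kappa=\frac{c_v}{c_u},\qquad q=-\frac{\dot h}{c_uh^2},\qquad Z=\frac{2M_v^2H_v^2}{B_v},\qquad \gamma=\frac{r}{2p}\frac{dp}{dr}.
\end{equation}
Here $q=q_u$ is the deceleration parameter of the parent. We have $\tau_v=c_u[\kappa+\gamma(1-\kappa)]$ and $h^2/\ell_v=D_vZ/(rp)$. The diagonal entries of $K$ and $G$, without their terms proportional to $D_u$, are
\begin{gather}
K_v=\frac{3D_v}{c_v}\Big(1+\frac{qZ}{rp}\Big),\qquad G_v=\frac{c_uD_v}{rp}\,\Gamma,\nonumber\\
\Gamma=rp\,[3\kappa+4\gamma(1-\kappa)]+Z\,[q-2\kappa-2\gamma(1-\kappa)].
\label{Gam}
\end{gather}
When the sum in (\ref{hid}) is absent, differentiating that equation gives
\begin{equation}
\kappa=\frac{qZ+rp}{2Z+rp+2F}.
\label{kap}
\end{equation}

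These formulas show the mechanism. At early times $Z$ is large and the scalar field enforces $\kappa\to q/2$. This cancels the term of order $Z$ that causes the usual instability. The sign of the remainder can then be controlled by the potential.

In the rest of this section we take $p=1$, that is, $\beta_1=\beta_2=0$, $\beta_3=B_v$ and $\beta_4=-3B_v$. We scale the parameters as
\begin{equation}
M_v^2=\epsilon M_u^2,\qquad B_v=M_v^2\mu_v^2,\qquad \sigma_v=3M_v^2s_v .
\end{equation}
After division by the squared Planck masses, the sums in (\ref{root}) and (\ref{hid}) are proportional to $\epsilon$. At $\epsilon=0$ the root follows $\Lambda$CDM, and the other vertices can be solved for in order of their distance from it.

\subsection{A single edge}

Set $\epsilon=0$. Suppose that the parent has $c_u>0$ and the following limits. As $a\to0$, $H_u^2a_u^6$ is bounded and $q$ tends to a positive constant. As $a\to\infty$, $H_u$ tends to a positive constant and $q\to-1$. The root has these properties. Choose
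\begin{equation}
\mu^2>4\sup_a\,(-qH_u^2).
\label{mu}
\end{equation}
With $z=H_u^2/\mu^2$, this makes $1+4qz$ larger than a positive constant. Equation (\ref{hid}) becomes
\begin{equation}
\Pi(r)\equiv\frac{s\,r^6}{\mu^2a_u^6}-zr^2+r-1=0 .
\label{Pi}
\end{equation}
At a zero, $r\,d\Pi/dr=4zr^2+6-5r\equiv d$. Since $Z=2zr^2$, Eqs.~(\ref{Gam}) and (\ref{kap}) give
\begin{equation}
\kappa=\frac{r(1+2qzr)}d,\qquad \Gamma=(6-2r)\kappa-r=\frac{r^2g}d,\qquad g=3+12qz-4z(1+q)r .
\label{edge}
\end{equation}
We now show that, for all large $s$, there is a smooth solution with $0<r<2$, $d>0$ and $g>0$. Condition (\ref{mu}) then gives $1+2qzr>0$, so $\kappa$, $K_v$ and $G_v$ are all positive.

Because $q\to-1$, there is an $a_*$ such that $z<1/4$ and $(2-q)z<3/4$ on $[a_*,\infty]$. There $\Pi(0)<0<\Pi(2)$ and $d\Pi/dr>0$ on $[0,2]$, so $\Pi$ has a unique simple zero in $(0,2)$. The function $g$ is linear in $r$. Its values at $r=0$ and $r=2$ are $3(1+4qz)$ and $3-4(2-q)z$, and both are positive.

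On $(0,a_*]$, both $a_u$ and $H_u^2a_u^6$ are bounded. Given $r_*\in(0,1)$, we therefore have $\Pi(r_*)>0$ throughout this interval once $s$ is large. Every zero in $(0,1]$ has $d>0$, so there is exactly one, and it is below $r_*$. Near $a=0$, where $q$ exceeds a positive constant, $g\geq3$ if $r_*$ is small. On the remaining compact interval, $g\ge3(1+4qz)-O(r_*)>0$. The two pieces of the solution agree at $a_*$ by uniqueness.

As $a\to0$, the equation $h^2a_v^4=s-\mu^2a_v^6(1-r)$ shows that $H_v^2a_v^6\to s$, $c_v\to1/2$ and $q_v\to2$. As $a\to\infty$, $r$ is smooth in $1/a$. Hence $v$ has the properties assumed for its parent, and the construction continues through the tree.

The limit of $\Gamma$ at $a=0$ is also positive. For a neighbor of the root, $r$ vanishes like $\sqrt a$ and $\Gamma\to3$. For any other hidden vertex, $r$ has a limit in $(0,1)$, $\kappa\to1$ and $\Gamma\to6-3r$.

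\subsection{The whole graph}

We fix all $\mu_v$ and $s_v$ and turn on $\epsilon$. To control all times at once, we work on the compact interval $0\le a\le\infty$.

On $(0,\infty]$ the equations for $H$ and the $r_v$ are smooth in $1/a$ and $\epsilon$. Their Jacobian at $\epsilon=0$ is triangular, and it is invertible because $d>0$. Near $a=0$, put $a=x^2$, $a_v=xA_v$ and $h=\hat h/x^2$. The equations become
\begin{equation}
3M_0^2\hat h^2=\rho_r+O(x^2),\qquad A_v^4\hat h^2=s_v+O(x^6),
\end{equation}
with remainders that are smooth in $(x,A,\epsilon)$. The Jacobian is again invertible. The implicit function theorem thus gives, for small $\epsilon$, an exact solution for all $a$. Its $c_v$, $r_v$ and $\ln H$ differ from those at $\epsilon=0$ by $O(\epsilon)$, uniformly in $a$. In particular $\tau_v=c_v>0$. Near $a=0$, uniformly in $\epsilon$,
\begin{equation}
q_0=1+O(x^2),\qquad c_v=q_0/2+O(x^6).
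\label{early}
\end{equation}

To test $G$, write $f_v=\hat f_v\sqrt{r_v/D_v}$ and note that $(Ef)_v=f_v-\sum_jf_j$ at a hidden vertex. There are three kinds of terms in (\ref{G}).

The first are the terms $G_vf_v^2$. We evaluate them with (\ref{id2}), in which the matter term vanishes because $P_v=\rho_v$. The children of a hidden vertex have $r_j$ bounded away from zero, so
\[
r_vG_v/D_v=(6-2r_v)c_v-r_vc_u+O(\epsilon)
\]
uniformly. By (\ref{edge}) and compactness, this exceeds a positive constant.

The second are the remaining terms at hidden vertices, which are proportional to $D_vf_vf_j$ or $D_vf_jf_{j'}$. Since $D_v/D_j=\epsilon/r_j^2$, they are $O(\sqrt\epsilon)|\hat f|^2$.

The third is the term at the root,
\[
\epsilon\Big(\sum_j\frac{\hat f_j}{\sqrt{r_j}}\Big)\Big(\sum_j(4c_j-1)\frac{\hat f_j}{\sqrt{r_j}}\Big).
\]
Away from $a=0$ it is $O(\epsilon)|\hat f|^2$. Near $a=0$, Eq.~(\ref{early}) shows that it is a square multiplied by $\epsilon(2q_0-1)>0$, plus $O(\epsilon x^5)|\hat f|^2$. Therefore $G>0$ at all times when $\epsilon$ is small.

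Where $\dot h\le0$, $K>0$ is immediate from (\ref{K}). The region $\dot h>0$ stays away from $a=0$. There $r_vK_v/D_v=3r_v(1+2qzr_v)/c_v$ exceeds a positive constant, and the other terms are $O(\sqrt\epsilon)|\hat f|^2$. So $K>0$ as well.

Finally, let $H_\Lambda^2=\Lambda/3M_0^2$. As $\epsilon\to0$, the nonzero squared masses in the final de Sitter phase tend to
\begin{equation}
m_v^2=\frac{2\ell_vD_v}{a^2}=\frac{r_v}{r_v-1}H_\Lambda^2,\qquad zr_v^2=r_v-1 .
\end{equation}
For a neighbor of the root, (\ref{mu}) is simply $\mu_v>2H_\Lambda$. The final value of $r_v$ then ranges over all of $(1,2)$, and $m_v^2$ over all of $(2H_\Lambda^2,\infty)$. We have proved result (ii):

\emph{For every rooted tree and all $\rho_r,\rho_m,\Lambda>0$, there are $\mu_v$ and $s_v$ such that, for all small $\epsilon>0$, the theory has an exact solution that is stable for $0<a<\infty$ and satisfies}
\[
3M_0^2H^2=(\rho_ra^{-4}+\rho_ma^{-3}+\Lambda)\,[1+O(\epsilon)]
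\]
\emph{uniformly in $a$. The limiting masses of the gravitons on the edges at the root can be any numbers with $m_v^2>2H_\Lambda^2$.}

For a star rooted at its center, and in particular for bigravity, these are all the masses. Their range is optimal, since the final de Sitter phase has a ghost below the Higuchi bound.

\subsection{Comparison to the case with no hidden matter}

Now take any tree and any couplings, keep $\rho_0$, and leave the hidden vertices empty. Suppose that a stable solution extends to $a\to0$. Since $c_v>0$, all $a_v$ stay bounded in that limit, and (\ref{bg}) gives $3M_0^2h^2\simeq\rho_r/a^2$.

Let $a_{\max}$ be the largest hidden scale factor. Its equation gives $h^2a_{\max}=O(a^3+a_{\max}^3)$, so $a_{\max}=O(a^3/h^2)$. Each hidden equation is then
\[
3M_v^2h^2a_v=\beta_1^va^3+O(a^2a_{\max}),
\]
where the first term occurs only for neighbors of the root. Applied to $a_{\max}$, this shows that some neighbor has $\beta_1^v>0$. On its edge, $\ell_vD_v/h^2\to3/2$ and $\ell_vD_0/h^2\to0$.

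All $w_{uv}$ are $O(a^2)\ll h^2$. The time derivative of (\ref{bg}) therefore gives $\dot h/h^2\to-1$ and hidden lapses of order $a^3/h^2$. It follows that $\tau_v\to1$ and, by (\ref{id1}), $c_v\to5$. The corresponding diagonal entry of (\ref{G}) obeys
\begin{equation}
\ell_vG_{vv}/h^2\to\tfrac32(4-5)-(2-1)=-\tfrac52 ,
\end{equation}
which contradicts stability. This proves result (iv). Since $\ell_vK_{vv}/h^2\to3/2$, we also recover the squared speed $-5/3$ known in bigravity~\cite{CCP1,CCP2}.

\section{Repeated acceleration and deceleration on a star graph}
\label{sec5}

\subsection{The expansion history}

Consider $K_{1,n}$ with the root at the center. We now keep $B_v$ and $\sigma_v=B_v\bar a_v^6$ fixed and put $M_v^2=\epsilon M_0^2$, so that the edges affect the expansion even for small $\epsilon$. We choose
\begin{equation}
p(r)=\frac1{16}-\frac r{1000}+r^2 .
\end{equation}
The quadratic term will produce acceleration, and the linear term will stabilize the earliest times. The equation of a leaf is
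\begin{equation}
(\bar a_vr/a)^6=F(r)+\tfrac32Z .
\label{leaf}
\end{equation}

At $\epsilon=0$ we have $Z=0$. Then $r$ is a function of $\alpha=a/\bar a_v$ that increases from $0$ to $1$, and $\kappa=\kappa_0\equiv rp/(rp+2F)$. Differentiating (\ref{root}) gives
\begin{equation}
3M_0^2a^2\frac{dh^2}{da}=2\Lambda a^3-\frac{2\rho_r}a-\rho_m-\sum_vQ_v\Psi(a/\bar a_v),
\label{acc}
\end{equation}
where $Q_v=B_v\bar a_v^3$ and
\[
\Psi(\alpha)=\alpha^3\big[3(1-\kappa_0)p/r^3-2\tilde F(r)\big].
\]
As $\alpha\to0$, $\Psi\to\Psi_0=p(0)/\sqrt{F(0)}>0$. As $\alpha\to\infty$, $1-r=O(\alpha^{-6})$ and $\Psi\to0$. At $r=1/4$ we have $3p/r^3<24$ and $2\tilde F>25$. Hence $\Psi(\alpha_*)<0$ at the corresponding value $\alpha_*$.

Choose $Q_n,\dots,Q_1$ in this order so that
\[
Q_v|\Psi(\alpha_*)|>\rho_m+\Psi_0\sum_{j>v}Q_j ,
\]
and put $\bar a_v=b^{2v}$. Omit the $\Lambda$ term for the moment and let $b\to\infty$. At $a=\alpha_*b^{2v}$, with $1\le v\le n$, the right side of (\ref{acc}) has a positive limit by this choice. At $a=b^{2v+1}$, with $0\le v\le n$, its limit is $-\rho_m-\Psi_0\sum_{j>v}Q_j<0$.

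We fix a large $b$, and then a $\Lambda>0$ small enough to preserve these signs. The $\Lambda$ term gives one more accelerating epoch as $a\to\infty$. There are thus at least $n+1$ such epochs, separated by deceleration.

\subsection{Stability}

On $[0,1]$ we have $p>0.06$, $dp/dr\ge-10^{-3}$ and $0\le F<1.2$. Therefore
\begin{equation}
3\kappa_0+4\gamma(1-\kappa_0)=\frac{r\,(3p^2+4F\,dp/dr)}{p\,(rp+2F)}>0\qquad(0<r\le1).
\label{pos}
\end{equation}
By linearity, $3\kappa+4\gamma(1-\kappa)>0$ for all $\kappa\in[\kappa_0,1]$. This also implies $\tau>0$.

The limit $\epsilon\to0$ is not uniform near the big bang, so we treat small $a$ first. All constants implied by $O$, $\gtrsim$ and $\asymp$ (a two-sided bound) are independent of $\epsilon\in[0,1]$.

Write $3M_0^2H^2=\lambda\rho_r/a^4$ with $\lambda\in[1/2,2]$, so that $Z\asymp\epsilon r^2/a^4$. After division by $r^6$, the right side of (\ref{leaf}) is strictly decreasing on $(0,1]$. For small $a$ there is a unique solution in this interval, and
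\begin{equation}
r=O(\sqrt a),\qquad r\asymp a(1+Z)^{1/6}.
\label{rest}
\end{equation}
The derivatives of $\ln r$ with respect to $\ln a$ and $\lambda$ are bounded, and $\tilde F(r)=O(a^{-3})$. Equation (\ref{root}) therefore reads $\lambda=1+O(a)$, with a remainder whose derivatives are also $O(a)$. By contraction it has a unique solution, and $q=1+O(a)$.

By (\ref{kap}), $\kappa$ lies between $\kappa_0$ and $q/2$. Hence $c_v$ and $\tau_v$ are positive, and $K>0$ because $\dot h<0$. Moreover,
\[
q-2\kappa=\frac{q(rp+2F)-2rp}{2Z+rp+2F}\asymp\frac1{1+Z},\qquad -\gamma(1-\kappa)\asymp r .
\]
The first term of $\Gamma$ in (\ref{Gam}) is positive, and $h^2/(\ell_vD_0)\asymp r^3/a^4$. With (\ref{rest}) we obtain, for $\epsilon>0$,
\begin{equation}
\frac{G_v}{D_0}\gtrsim\frac{r^3}{a^4}\Big(r+\frac1{1+Z}\Big)
\asymp(1+Z)^{2/3}+\frac1{a(1+Z)^{1/2}}\ge a^{-4/7}.
\end{equation}
The last step uses the geometric mean with weights $3/7$ and $4/7$. The only other contribution to $f\cdot Gf$ is the root term, which is $O(D_0)|f|^2$. Thus there is an $a_*>0$, independent of $\epsilon$, such that the solution is stable on $(0,a_*]$.

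On the compact interval $[a_*,\infty]$ the limit $\epsilon\to0$ is regular, because $rp+2F>0$ and $H>0$. The implicit function theorem gives a solution that converges, with its derivatives, to the one of the previous subsection. It joins the early solution by uniqueness. On this interval $Z$ and $D_0/D_v$ are $O(\epsilon)$, so
\[
c_v\to\kappa_0,\qquad K_v/D_v\to3/\kappa_0,\qquad G_v/D_v\to3\kappa_0+4\gamma(1-\kappa_0)
\]
uniformly, and the root terms are negligible. By (\ref{pos}), all conditions (\ref{stable}) hold for small $\epsilon$. The finitely many strict signs of $\dot h$ found above also persist. We have proved result (iii):

\emph{For every $n\ge1$ and all $\rho_r,\rho_m>0$, there is a ghost-free theory on $K_{1,n}$, with radiation and dust at the center and a free massless scalar on each leaf, that has an exact solution with the following properties. It is stable for $0<a<\infty$, and all its scale factors pass through at least $n+1$ epochs of acceleration separated by deceleration.}

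Every matter field here has $\rho+3P>0$, so the acceleration comes from the gravitational potential.

\section{Conclusion and outlook}
\label{sec6}

We have expressed the stability of cosmological solutions on a tree through the two matrices (\ref{K}) and (\ref{G}). Adding empty vertices never removes the early instability of bigravity. Free massless scalars on the hidden vertices can remove it on every tree, and on star graphs they allow all graviton masses to be of the order of the present Hubble rate. The repeated acceleration and deceleration proposed in Ref.~\cite{HKSS} occurs, any prescribed number of times, in stable solutions of the full field equations.

Stability here means the conditions (\ref{stable}). They do not exclude growth at rates comparable to the expansion rate, such as Jeans growth. This point deserves study because the helicity-zero sound speeds tend to zero at the big bang, and the exact Lagrangian (\ref{LS}) can be used for it. We have not examined nonlinear stability, strong coupling or observational constraints, and the final vacuum energy is a free parameter.

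It would also be interesting to obtain many accelerating epochs on a path graph, and to find the Wheeler--DeWitt wave packets that follow these solutions when every lapse is kept independent.

\end{document}
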